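\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\val}{\operatorname{val}}

\title{Deterministic Fully Dynamic Hypergraph Matching at the Greedy Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic data structure that maintains a $(1+\eps)r$-approximate maximum matching in a fully dynamic hypergraph of rank $r$ with at most $m$ edges. Its {\em worst-case} update time is $O(r\,\eps^{-3}\log^3(mr/\eps))$, which for fixed $\eps$ is within a polylogarithmic factor of the time needed to read an edge. For arbitrary positive edge weights we obtain the same ratio in $(r/\eps)^{O(1/\eps)}\log^3 m$ worst-case time per update. For $r\geq 3$, earlier data structures with this ratio and $\mathrm{poly}(r,\log m)$ update time either were randomized and assumed an oblivious adversary, or maintained only a fractional matching.
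\end{abstract}

\tableofcontents

\section{Introduction}

Let $H=(V,E)$ be a hypergraph of {\em rank} $r\geq 2$, meaning that each edge is a nonempty set of at most $r$ nodes. A {\em matching} in $H$ is a collection of pairwise disjoint edges. The problem of finding a matching of maximum size, or of maximum weight, is also called {\em $r$-set packing}. It includes graph matching and $r$-dimensional matching.

The problem is NP-hard for every $r\geq 3$. The greedy algorithm gives an $r$-approximation. For fixed $r$ and unit weights, local search improves the ratio to $(r+1+\eps)/3$ in polynomial time~\cite{Cygan}. A ratio linear in $r$ is unavoidable: for large $r$, no polynomial time algorithm achieves $r/(12+\eps)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{LST}.

We study the problem when edges are inserted into and deleted from $H$ one at a time. Greedy spends $O(r)$ time per edge on an unweighted static input. The natural target for a dynamic data structure is therefore a ratio close to $r$, with an update time close to $r$.

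\subsection{Previous work.}

For graphs this target has been met. Randomized data structures maintain a maximal matching in logarithmic~\cite{BGS} and even constant~\cite{Solomon} amortized time. They assume an {\em oblivious} adversary, whose updates do not depend on the output. Bhattacharya, Henzinger and Italiano~\cite{BHI} maintain a $(2+\eps)$-approximate fractional matching deterministically in logarithmic time. Later work obtained integral matchings with that ratio in polylogarithmic time, still deterministically~\cite{BHN16,BK,Kiss,BKSW}, and extended the ratio to weighted graphs~\cite{BDL}. The deterministic bounds we know of for {\em maximal} matching are polynomial in $|V|$~\cite{CKS}.

For hypergraphs, the randomized set cover algorithm of Abboud et al.~\cite{AAGPS} yields a $(1+\eps)r$-approximate matching in $O(r^2\log m/\eps^5)$ amortized time, where $m$ bounds the number of edges. Assadi and Solomon~\cite{AS} maintain a maximal matching, and hence an $r$-approximation, in $O(r^2)$ amortized time; see~\cite{BB} for a parallel counterpart. A recent preprint~\cite{Sub} treats weights, and more generally monotone submodular objectives, with ratio $r+1+2\sqrt r+\eps$ in expectation. All of these results assume an oblivious adversary.

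On the deterministic side, Bhattacharya, Henzinger and Nanongkai~\cite{BHN19} maintain a $(1+\eps)r$-approximate {\em fractional} matching in $O(r\log m/\eps^2)$ amortized time. As Assadi and Solomon~\cite{AS} point out, the deterministic primal-dual algorithms do not give an integral matching in a hypergraph. Moreover, the integrality gap can be as large as $r-1+1/r$~\cite{Furedi}. Rounding such a fractional matching as a black box would thus guarantee a ratio of only about $r^2$.

\subsection{Our results.}

This leaves the following question, which to our knowledge was open even for $r=3$.
\begin{itemize}
\item {\em Can an integral hypergraph matching be maintained deterministically, at essentially the greedy ratio, in $\mathrm{poly}(r,\log m)$ time per update?}
\end{itemize}

We show that it can. We maintain a $(1+\eps)r$-approximate maximum matching in $O(r\,\eps^{-3}\log^3(mr/\eps))$ worst-case update time (Theorem~\ref{th:main}). Replacing $\eps$ by $\eps/r$ gives the ratio $r+\eps$. For arbitrary positive weights, we maintain a $(1+\eps)r$-approximation in $(r/\eps)^{O(1/\eps)}\log^3 m$ worst-case update time, regardless of the range of the weights (Theorem~\ref{th:weighted}). Both data structures are deterministic, and both ratios hold against the optimal fractional matching. Table~\ref{table} compares them with earlier bounds.

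Our matchings need not be maximal. For $r=2$, comparable guarantees were already known, so the contribution is the case $r\geq 3$.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
{\bf Problem} & {\bf Ratio} & {\bf Update time} & {\bf Type} & {\bf Reference}\\
\hline\hline
MM & $(1+\eps)r$ & $O(r^2\log m/\eps^5)$ amortized & oblivious & \cite{AAGPS}\\
MM & $r$ & $O(r^2)$ amortized & oblivious & \cite{AS}\\
fractional MM & $(1+\eps)r$ & $O(r\log m/\eps^2)$ amortized & deterministic & \cite{BHN19}\\
\hline\hline
MM & $(1+\eps)r$ & $O(r\,\eps^{-3}\log^3(mr/\eps))$ worst-case & deterministic & Theorem~\ref{th:main}\\
MWM & $(1+\eps)r$ & $(r/\eps)^{O(1/\eps)}\log^3 m$ worst-case & deterministic & Theorem~\ref{th:weighted}\\
\hline
\end{tabular}
\caption{Maximum matching (MM) and maximum weight matching (MWM) in fully dynamic hypergraphs of rank $r$. ``Oblivious'' stands for randomized against an oblivious adversary.}
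\label{table}
\end{table}

\subsection{Our techniques.}

Against a deterministic data structure, the adversary can delete a matched edge in every step. A known defense~\cite{BHI} is to spread a fractional solution over many edges, with values on a geometric scale, so that only a long sequence of deletions can damage it. There, an edge stops growing when {\em one} of its nodes is saturated. In a hypergraph this rule can put the value on the wrong edges. Take a projective plane with $r$ points per line, make many copies of each line, and attach one pendant edge to each point. The lines saturate all the points while the pendant edges still have negligible value. Yet any two lines meet, and the pendant edges form a matching of size $r^2-r+1$.

We instead stop an edge when the {\em sum} of the prices of its nodes reaches its weight, and we record the order in which the prices were raised. The result is a {\em stack}, as in the local-ratio streaming algorithm of Paz and Schwartzman~\cite{PS}; see~\cite{GW} for its primal-dual analysis and~\cite{RFPUS} for hypergraphs. Conditions on such sums also appear in~\cite{BS,Sub}. Reading a stack backwards gives an integral matching whose weight is at least the value of the stack. The factor $r$ is then lost only once, in the comparison with the optimum.

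A stack made of tiny increments withstands many deletions, but it is too long to be read often. We therefore keep $O(\log m)$ stacks, whose increments double from one to the next. Each is obtained from its predecessor by dropping up to about half of the edges, doubling the rest, and then giving the dropped edges a chance to reenter. The main step is a deterministic linear time {\em halving} procedure that loses almost no value and, on every prefix of the stack, raises no price by more than a small amount. This makes all the stacks behave like a single execution of the local-ratio algorithm. The edges discarded at the different levels are covered by {\em one} dual solution, whose cost is at most about $r$ times the value of the last stack.

Repeated halving with lazy rebuilding was used to round fractional matchings in graphs~\cite{BK,BKSW}, where one can split the edges along walks. Our halving rule uses exponential costs, as in online admission control~\cite{AAP}, applied to counters that can also decrease, like the virtual queues of~\cite{Neely}. Rebuilding in the background, and the grouping of weights in Section~\ref{sec:weighted}, follow Gupta and Peng~\cite{GP}.

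\section{Dynamic Hypergraph Matching: Preliminaries}
\label{sec:prelim}

The node set $V$ is fixed, the edge set is initially empty, and we are given an upper bound $m\geq 2$ on the number of edges present at any time. We write $E_t$ for the edge set after $t$ updates. An edge that is deleted and inserted again counts as a new edge. A deletion is specified by a pointer to the edge; a search tree can supply this pointer in $O(r\log (mr))$ time. Logarithms are to base two.

Until Section~\ref{sec:weighted}, each edge $e$ has a weight $w_e\in[1,W]$, so the unweighted problem is the case $W=1$. For an edge set $E$, let
$$\mu(E)=\max\Big\{\sum_{e\in E}w_ex_e \ :\ x\geq 0,\ \ \sum_{e\ni v}x_e\leq 1 \text{ for all } v\in V\Big\}.$$
Every matching in $E$ has weight at most $\mu(E)$. An update changes $\mu$ by at most $W$. If $E_t\neq\emptyset$, then $1\leq \mu(E_t)\leq mW$.

Arithmetic on weights, counters and time stamps, including rounding down, takes constant time. By lazy initialization~\cite[Exercise 2.12]{AHU}, a fresh all-zero array is available in constant time. We do not try to optimize the space.

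\paragraph{Query time.} Our data structures store several candidate matchings and point to the one currently reported. An update may move this pointer. In $O(1)$ time one can obtain the weight of the reported matching, or the matched edge at a given node. The matched edges can be listed in $O(1)$ time each.

\subsection{The stack and its properties.}

\begin{definition}
A {\em stack} is a sequence $S=((e_1,a_1),\ldots,(e_s,a_s))$ of {\em entries}, where $e_i$ is an edge and $a_i>0$ is the {\em value} of the entry. The value of $S$, and the {\em prices} of a node $v$ and of an edge $e$, are
$$\val(S)=\sum_i a_i,\qquad p_S(v)=\sum_{i:\,v\in e_i}a_i,\qquad p_S(e)=\sum_{v\in e}p_S(v).$$
The stack is {\em $a$-uniform} if its edges are distinct and all its entries have value $a$. Let $S_{<i}$ denote the first $i-1$ entries. For $\sigma\geq 0$, the stack is {\em $\sigma$-feasible} if
\begin{equation}
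\label{eq:feasible}
p_{S_{<i}}(e_i)+a_i\leq w_{e_i}+\sigma\qquad\text{for all } i.
\end{equation}
\end{definition}

Removing entries from a stack preserves $\sigma$-feasibility. To {\em unwind} a stack, we scan its entries from last to first, and select each entry whose edge is disjoint from the edges selected so far. The next theorem is the usual local-ratio bound~\cite{PS,GW,RFPUS}.

\begin{theorem}
\label{th:unwind}
Unwinding a $\sigma$-feasible stack $S$ gives a matching $M$ with $w(M)\geq \val(S)/(1+\sigma)$.
\end{theorem}

\begin{proof}
Charge the value of a selected entry to itself. Every other entry meets a selected entry that lies later in the stack; charge its value to that entry. A selected entry $i$ receives at most $a_i+p_{S_{<i}}(e_i)\leq w_{e_i}+\sigma\leq(1+\sigma)w_{e_i}$. The charges add up to $\val(S)$.
\end{proof}

\subsection{An algorithm for halving a stack.}

Fix $\eta\in(0,1)$, and set
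\begin{equation}
\label{eq:T}
\theta=r/\eta,\qquad T=1+\lceil \eta^{-1}\log(r/\eta)\rceil.
\end{equation}
Define integer costs by $c(0)=0$ and $c(b+1)=\lfloor(1+\eta)c(b)\rfloor+1$, and tabulate $c(0),\ldots,c(T+1)$ once. We have $c(1)=1$ and
\begin{equation}
\label{eq:cost}
(1+\eta)\,c(b)\leq c(b+1)\leq(1+\eta)\,c(b)+1.
\end{equation}
The procedure is shown in Figure~\ref{fig:halve}. Its counter $b_v$ measures how far the kept edges at $v$ have run ahead of the dropped ones.

\begin{figure}[htbp]
\centerline{\framebox{\begin{minipage}{5.6in}
\begin{tabbing}
01. \ \= Start with an empty stack $K$, and with $b_v=0$ for all $v\in V$.\\
02. \> {\sc For} each entry $(e,a)$ of $S$, from first to last:\\
03. \> \qquad\= {\sc If} $\sum_{v\in e}c(b_v+1)\leq\theta$, {\sc Then}\\
04. \> \> \qquad\= {\em Keep} $e$: append $(e,2a)$ to $K$, and set $b_v\leftarrow b_v+1$ for all $v\in e$.\\
05. \> \> {\sc Else}\\
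06. \> \> \> {\em Drop} $e$: set $b_v\leftarrow\max(0,b_v-1)$ for all $v\in e$.\\
07. \> {\sc Return} $K$.
\end{tabbing}
\end{minipage}}}
\caption{HALVE($S$), for an $a$-uniform stack $S$.}
\label{fig:halve}
\end{figure}

\begin{theorem}
\label{th:halve}
Let $S$ be an $a$-uniform, $\sigma$-feasible stack. In $O(1+r|S|)$ time, HALVE($S$) returns a $2a$-uniform stack $K$ with the following properties.
\begin{enumerate}
\item $\val(K)\geq(1-\eta)\val(S)$.
\item $p_K(v)\leq p_S(v)+Ta$ for every node $v$.
\item $K$ is $(\sigma+2rTa)$-feasible.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{th:halve}.}

The running time and the uniformity of $K$ are immediate. The three properties follow from two lemmas.

\begin{lemma}
\label{lm:count}
HALVE keeps at least $(1-\eta)|S|/2$ edges.
\end{lemma}

\begin{proof}
Consider the potential $\Phi=\sum_{v}\sum_{b=1}^{b_v}c(b)$. It starts at zero and is never negative. Keeping $e$ raises $\Phi$ by $\sum_{v\in e}c(b_v+1)\leq\theta$. Since $c(0)=0$, dropping $e$ lowers $\Phi$ by exactly $\sum_{v\in e}c(b_v)$. By~(\ref{eq:cost}) and the failed test in Step~03,
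$$\sum_{v\in e}c(b_v)\geq\frac{\sum_{v\in e}c(b_v+1)-r}{1+\eta}\geq\frac{\theta-r}{1+\eta}=\theta\cdot\frac{1-\eta}{1+\eta}.$$
So if $k$ edges are kept, then $k(1+\eta)\geq(|S|-k)(1-\eta)$. This rearranges to $2k\geq(1-\eta)|S|$.
\end{proof}

\begin{lemma}
\label{lm:prefix}
Let $S'$ be a prefix of $S$, and let $K'$ be the stack built after processing $S'$. Then $p_{K'}(v)\leq p_{S'}(v)+Ta$ for every node $v$.
\end{lemma}

\begin{proof}
A counter is raised to $b$ only if $c(b)\leq\theta$. By~(\ref{eq:cost}), we have $c(b)\geq(1+\eta)^{b-1}\geq 2^{\eta(b-1)}$. Hence $b_v\leq T$ at all times.

Suppose that $k_v$ edges of $S'$ containing $v$ were kept, and $d_v$ were dropped. Each kept edge raised $b_v$ by one, and each dropped edge lowered it by at most one. Thus $k_v-d_v\leq T$, and $p_{K'}(v)=2ak_v\leq a(k_v+d_v)+Ta=p_{S'}(v)+Ta$.
\end{proof}

Lemma~\ref{lm:count} gives the first property, and Lemma~\ref{lm:prefix} with $S'=S$ gives the second. For the third, take a kept edge $e$ and apply Lemma~\ref{lm:prefix} to the prefix of $S$ before $e$. In passing from $S$ to $K$, the price that $e$ receives from earlier entries grows by at most $rTa$, and its own value grows by $a$. So the left side of~(\ref{eq:feasible}) grows by at most $2rTa$. \qed

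\section{$(1+\eps)r$-approximate matching in $O(r\,\eps^{-3}\log^3(mr/\eps))$ worst-case update time}
\label{sec:main}

We prove the following theorem. The bound in the title of this section is the case $W=1$.

\begin{theorem}
\label{th:main}
Let $\eps\in(0,1]$. In a fully dynamic hypergraph of rank $r$ with weights in $[1,W]$, we can deterministically maintain a matching of weight at least $\mu(E_t)/((1+\eps)r)$. The worst-case update time, and the initialization time, are $O(rW^2\eps^{-3}\log^3(mrW/\eps))$.
\end{theorem}

Sections~\ref{sec:overview}--\ref{sec:data} describe the data structure. Section~\ref{sec:ratio} bounds its approximation ratio, and Section~\ref{sec:time} bounds its update time.

\subsection{Overview of our approach.}
\label{sec:overview}

We assume that $1/\eps$ is an integer and $\eps\leq 1/60$, and maintain a matching of weight at least $(1-30\eps)\mu(E_t)/r$. The theorem follows on replacing its $\eps$ by $1/\lceil 60/\eps\rceil$. With $T$ as in~(\ref{eq:T}), we set
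$$L=\lceil\log m\rceil,\qquad \eta=\frac{\eps}{L+1},\qquad \delta=\frac{\eps}{3rT},\qquad \delta_j=\frac{\delta}{2^{L-j}}\quad(0\leq j\leq L).$$

We keep a separate structure for each {\em guess} $g=2^i/r$ of the quantity $\mu(E_t)/r$, where $0\leq i\leq\lceil\log(mW)\rceil$. Each structure holds a valid matching, and we report the heaviest one.

Fix a guess $g$. Its structure consists of {\em stages} $0,1,\ldots,L+2$. Each stage repeatedly runs a static procedure on the latest output of the preceding stage. Stage $j\leq L$ produces a $\delta_j$-uniform stack. Stage $L+1$ adds entries that account for the edges still uncovered. Stage $L+2$ unwinds the result. Stage $j$ is rerun roughly once in $\tau_j$ updates, where
\begin{equation}
\label{eq:periods}
\tau_j=\frac{\eta g}{\delta_j}\quad(0\leq j\leq L),\qquad \tau_{L+1}=\frac{\eps g r}{W},\qquad \tau_{L+2}=\frac{\eps g}{W}.
\end{equation}
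Note that $\delta\leq 1/r\leq g$. Since $T\eta\geq 1$, we also have $\tau_L=3rgT\eta/\eps\geq 1$, and so $\tau_0\geq 2^L\geq m$.

\subsection{The stages.}

A run of a stage has a {\em start time} $t$. It works with the edge set $E_t$, even if further updates arrive while it is in progress. We also call $t$ the start time of its output.

For $j\geq 1$, the input to a run of stage $j$ is an output of stage $j-1$ with some start time $t'\leq t$. Let $S^\circ$ be this input without the entries whose edges are not in $E_t$, and let $X=E_t\setminus E_{t'}$. For stage $0$, let $S^\circ$ be empty and $X=E_t$. Figure~\ref{fig:stages} gives the procedures.

\begin{figure}[htbp]
\centerline{\framebox{\begin{minipage}{5.8in}
\begin{tabbing}
00. \ \= \qquad\= \kill
{\bf Stage $j$, for $0\leq j\leq L$:}\\
01. \> $S\leftarrow$ HALVE($S^\circ$).\\
02. \> {\sc For} each edge $e$ that is in $X$ or was dropped in Step 01:\\
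03. \> \> {\sc If} $p_S(e)<w_e$, {\sc Then} append $(e,\delta_j)$ to $S$. {\sc Else} {\em reject} $e$.\\
04. \> {\sc If} $|S|>\lceil g/\delta_j\rceil$, {\sc Then} the run {\em overflows}: retain only the first $\lceil g/\delta_j\rceil$ entries.\\
05. \> {\sc Return} $S$.\\[1.5ex]
{\bf Stage $L+1$:}\\
06. \> $S\leftarrow S^\circ$.\\
07. \> {\sc For} each edge $e$ that is in $X$ or in $S^\circ$:\\
08. \> \> $a_e\leftarrow\delta\cdot\max\big(0,\lfloor (w_e-p_S(e))/(r\delta)\rfloor\big)$.\\
09. \> \> {\sc If} $a_e>0$, {\sc Then} append $(e,a_e)$ to $S$.\\
10. \> {\sc Return} $S$.\\[1.5ex]
{\bf Stage $L+2$:}\\
11. \> Unwind $S^\circ$, stopping early if the selected edges reach total weight $g$.\\
12. \> {\sc Return} the selected edges.
\end{tabbing}
\end{minipage}}}
\caption{One run of each stage.}
\label{fig:stages}
\end{figure}

\begin{lemma}
\label{lm:outputs}
The outputs of the stages have the following properties.
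\begin{enumerate}
\item An output of stage $j\leq L$ is a $\delta_j$-uniform stack of value at most $2g$.
\item An output of stage $j\leq L+1$ is $\eps$-feasible.
\item In an output of stage $L+1$, every entry has value at least $\delta$, and the entries of any one edge have total value at most $2W/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
An output contains only edges present at its start time, so no edge of $X$ occurs in $S^\circ$. By induction, Step~03 therefore never duplicates an edge, and the output of stage $j\leq L$ is $\delta_j$-uniform. By Step~04, its value is at most $g+\delta_j\leq 2g$.

Let $\sigma_j=rT(\delta_0+\cdots+\delta_j)$. We show by induction that an output of stage $j\leq L$ is $\sigma_j$-feasible. The entries produced by Step~01 satisfy~(\ref{eq:feasible}) by Theorem~\ref{th:halve}, because $\sigma_{j-1}+2rT\delta_{j-1}=\sigma_j$; for $j=0$ there are no such entries. For an entry appended in Step~03, the left side of~(\ref{eq:feasible}) is below $w_e+\delta_j\leq w_e+\sigma_j$. This completes the induction, and $\sigma_j\leq 2rT\delta<\eps$.

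An entry appended in Step~09 has $\delta\leq a_e\leq(w_e-p_S(e))/r$. So it satisfies~(\ref{eq:feasible}) with $\sigma=0$. Finally, the entries of $e$ in the output of stage $L+1$ have total value at most $\delta+W/r\leq 2W/r$.
\end{proof}

\subsection{Handling an edge update.}

At time $0$ every stage {\em publishes} an empty output with start time $0$. This is what its procedure returns on the empty hypergraph. Each stage with $\tau_j\geq 1$ also begins a run at time $0$. When update $t$ arrives, we record it, and then visit the stages $j=0,1,\ldots,L+2$ in this order.
\begin{itemize}
\item {\bf Case 1:} $\tau_j<1$. We execute a whole run with start time $t$, and publish its output.
\item {\bf Case 2:} $\tau_j\geq 1$. Each run is divided into $\lfloor\tau_j\rfloor$ equal slices, according to the bound on its running time in Section~\ref{sec:time}. We execute the next slice. If $t$ is a multiple of $\lfloor\tau_j\rfloor$, then the run is complete. We publish its output and begin a new run with start time $t$.
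\end{itemize}
The input to a run is the output most recently published by the preceding stage when the run begins. The matching held for the guess $g$ consists of the undeleted edges in the latest output of stage $L+2$. The schedule directly gives the following lemma.

\begin{lemma}
\label{lm:fresh}
After stage $j$ has been visited for update $t$, its latest published output has start time at least $t-2\tau_j$.
\end{lemma}

\subsection{Data structures.}
\label{sec:data}

\begin{itemize}
\item We keep a log of the updates, and stamp each edge with its insertion and deletion times. Thus we can test whether $e\in E_t$ in $O(1)$ time, and list $E_t\setminus E_{t'}$ in $O(1+t-t')$ time. A run of stage $0$ obtains its list of $E_t$ from the log and the list made by its previous run.
\item Each run has its own arrays of prices and counters, indexed by $V$. Computing $p_S(e)$, or appending an entry, takes $O(r)$ time. A published stack is never modified.
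\item In an output of stage $L+1$, each entry stores, for each of its nodes $v$, a link to the previous entry containing $v$. When Step~11 selects an entry, it follows these links and marks all earlier entries that meet it. The scan skips an entry in $O(1)$ time if it is marked or its edge is not in $E_t$.
\item Stage $L+2$ stores its published matching and the one under construction. For each, it keeps a doubly linked list of edges, their total weight, and an array giving the matched edge at each node. A deleted edge is removed from both at once, in $O(r)$ time. If Step~11 selects an edge that was deleted after the start time, then the run proceeds as usual but does not store that edge. These removals do not affect the choices made in Step~11.
\end{itemize}

\subsection{Bounding the approximation ratio.}
\label{sec:ratio}

Fix a time $t$ with $E_t\neq\emptyset$, and write $\mu=\mu(E_t)$. Consider the guess $g$ with
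\begin{equation}
\label{eq:guess}
\mu/r\leq g<2\mu/r.
\end{equation}
Let $M$ be the latest output of stage $L+2$ for this guess. Let $S_{L+1}$ be the input from which $M$ was computed, let $S_L$ be the input from which $S_{L+1}$ was computed, and so on down to $S_0$. From now on we refer only to these $L+3$ runs. Let $t_0\leq\cdots\leq t_{L+2}$ be their start times, and put $t_{L+3}=t$. By Lemma~\ref{lm:fresh},
\begin{equation}
\label{eq:gaps}
t_{j+1}-t_j\leq 2\tau_j\qquad(0\leq j\leq L+2).
\end{equation}

Call an entry {\em new} if it was appended in Step~03 or Step~09. Let $U_j$ be the total value of the new entries of stage $j$, and let $U=U_0+\cdots+U_{L+1}$. Let $q(v)$ be the total value of the new entries, over all these stages, whose edges contain $v$. Each new entry is counted here with the value it had when it was appended. Write $q(e)=\sum_{v\in e}q(v)$. Finally, let $F$ be the stack unwound by stage $L+2$, that is, the part of $S_{L+1}$ that survives until time $t_{L+2}$.

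We first show that little value is lost on the way to $F$. We then show that $q$ yields a dual solution.

\begin{lemma}
\label{lm:value}
If one of the runs overflows, then $\val(F)\geq g-8\eps g$. Otherwise, $\val(F)\geq U-8\eps g$.
\end{lemma}

\begin{proof}
Consider a stage $j$ with $1\leq j\leq L+1$. By~(\ref{eq:gaps}) and the uniformity of $S_{j-1}$, forming $S^\circ$ from $S_{j-1}$ removes value at most $2\tau_{j-1}\delta_{j-1}=2\eta g$. If $j\leq L$, then halving loses at most $\eta\val(S^\circ)\leq 2\eta g$ more. Hence, unless stage $j$ overflows,
\begin{equation}
\label{eq:step}
\val(S_j)\geq\val(S_{j-1})+U_j-4\eta g.
\end{equation}
These losses add up to at most $4\eta g(L+1)=4\eps g$. By~(\ref{eq:gaps}) and Lemma~\ref{lm:outputs}, forming $F$ from $S_{L+1}$ removes value at most $2\tau_{L+1}\cdot 2W/r=4\eps g$.

If some run overflows, let $j$ be the last such stage. Then $\val(S_j)\geq g$, and we apply~(\ref{eq:step}) to the later stages. Otherwise $\val(S_0)=U_0$, and we apply~(\ref{eq:step}) to stages $1,\ldots,L+1$.
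\end{proof}

\begin{lemma}
\label{lm:prices}
For every edge $e$ and every $0\leq j\leq L+1$, we have $p_{S_j}(e)\leq q(e)+2\eps/3$.
\end{lemma}

\begin{proof}
Follow the price of a node $v$ through the stages, starting from zero. Removing entries does not raise it. The new entries raise it by at most $q(v)$ in total. By Theorem~\ref{th:halve}, the halving in stage $i\geq 1$ raises it by at most $T\delta_{i-1}$. Thus $p_{S_j}(v)\leq q(v)+2T\delta$. Now sum over the nodes of $e$, and use $2rT\delta=2\eps/3$.
\end{proof}

\begin{lemma}
\label{lm:dual}
If no run overflows, then $(1-\eps)\,\mu(E_{t_{L+1}})\leq rU$.
\end{lemma}

\begin{proof}
We claim that for $j\leq L$, every edge $e\in E_{t_j}$ either occurs in $S_j$ or is rejected by some stage $i\leq j$. This holds for $j=0$, where $X=E_{t_0}$. Let $j\geq 1$. If $e\notin E_{t_{j-1}}$, then $e\in X$. If $e\in E_{t_{j-1}}$, then by induction $e$ has already been rejected or occurs in $S^\circ$. Stage $j$ places each edge of $X$ and of $S^\circ$ in $S_j$ or rejects it, and the claim follows.

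Put $a_e=0$ for the edges not examined in Step~07. We show that every $e\in E_{t_{L+1}}$ satisfies
\begin{equation}
\label{eq:cover}
w_e\leq q(e)+(r-|e|)\,a_e+\eps.
\end{equation}
\begin{itemize}
\item {\bf Case 1:} $e$ is not examined in Step~07. Then $e\in E_{t_L}$ and $e$ does not occur in $S_L$. By the claim, some stage $j$ rejects $e$. The price of $e$ is at least $w_e$ at that moment, and it does not decrease in the rest of that run. So $w_e\leq p_{S_j}(e)$, and Lemma~\ref{lm:prices} gives~(\ref{eq:cover}).
\item {\bf Case 2:} $e$ is examined in Step~07. Let $p$ be its price at that moment. Step~08 ensures that $w_e\leq p+ra_e+r\delta$. Step~09 ensures that $p_{S_{L+1}}(e)\geq p+|e|\,a_e$. Hence $w_e\leq p_{S_{L+1}}(e)+(r-|e|)\,a_e+r\delta$. Now~(\ref{eq:cover}) follows from Lemma~\ref{lm:prices} and $r\delta\leq\eps/3$.
\end{itemize}
Let $x$ be an optimal fractional matching in $E_{t_{L+1}}$. Using~(\ref{eq:cover}), $w_e\geq 1$ and $x_e\leq 1$, we get
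$$(1-\eps)\sum_e w_ex_e\leq\sum_e x_e\,q(e)+\sum_e(r-|e|)\,a_e\leq\sum_v q(v)+\sum_e(r-|e|)\,a_e.$$
A new entry $(e,a)$ contributes $|e|\,a$ to the first sum on the right, and at most $(r-|e|)\,a$ to the second. So the right side is at most $rU$.
\end{proof}

\begin{lemma}
\label{lm:ratio}
We have $w(M\cap E_t)\geq(1-30\eps)\,\mu/r$.
\end{lemma}

\begin{proof}
By~(\ref{eq:periods}), (\ref{eq:gaps}) and $r\geq 2$,
$$\mu(E_{t_{L+1}})\geq\mu-W(2\tau_{L+1}+2\tau_{L+2})\geq\mu-3\eps gr.$$
If no run overflows, then Lemma~\ref{lm:dual} and~(\ref{eq:guess}) give $U\geq(1-\eps)(\mu/r-3\eps g)\geq\mu/r-4\eps g$. Since also $g\geq\mu/r$, both cases of Lemma~\ref{lm:value} yield $\val(F)\geq\mu/r-12\eps g$.

The stack $F$ is $\eps$-feasible by Lemma~\ref{lm:outputs}. Either Step~11 stops early, or Theorem~\ref{th:unwind} applies. Therefore
$$w(M)\geq\min\big(g,\ \val(F)/(1+\eps)\big)\geq\mu/r-13\eps g.$$
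The deletions after time $t_{L+2}$ remove weight at most $2\tau_{L+2}W=2\eps g$ from $M$. What remains is at least $\mu/r-15\eps g$, and $g<2\mu/r$.
\end{proof}

\subsection{Bounding the worst-case update time.}
\label{sec:time}

Fix any guess $g$. A stage whose runs take time at most $C$ costs $O(1+C/\max(1,\tau_j))$ per update. By Lemma~\ref{lm:fresh}, a run of stage $j\geq 1$ reads at most $2\tau_{j-1}$ updates from the log.

\begin{itemize}
\item {\em Stage $0$.} A run takes $O(rm+\tau_0)$ time. Since $\tau_0\geq m$, this is $O(r)$ per update.

\item {\em Stage $j$, for $1\leq j\leq L$.} The input has at most $2g/\delta_{j-1}$ entries, and $|X|\leq 2\tau_{j-1}$. So a run takes $O(rg/\delta_j)=O(r\tau_j/\eta)$ time, which is $O(r/\eta)$ per update.

\item {\em Stage $L+1$.} Likewise, a run takes $O(rg/\delta)$ time and produces $O(g/\delta)$ entries. This is $O(W/(\eps\delta))$ per update.

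\item {\em Stage $L+2$.} The scan takes $O(g/\delta)$ time. All weights are at least one, so at most $g+1$ entries are selected. The input stack is $\eps$-feasible and its values are at least $\delta$. Hence, by~(\ref{eq:feasible}), we follow at most $(W+\eps)/\delta$ links for each selected entry. As $r\leq 1/\delta$, a run takes $O((g+1)W/\delta)$ time. If $\tau_{L+2}<1$ then $g<W/\eps$, and otherwise $g\geq 1$. In both cases the cost per update is $O(W^2/(\eps\delta))$.
\end{itemize}

We have $1/\eta=O(L/\eps)$ and $1/\delta=O(rL\,\eps^{-2}\log(rL/\eps))$. The time per update for one guess is therefore
$$O\big(rL^2/\eps+rW^2L\,\eps^{-3}\log(rL/\eps)\big).$$
There are $O(\log(mW))$ guesses, and we find the heaviest of their matchings by comparing the stored weights. Initialization tabulates the costs $c(\cdot)$ and spends $O(1)$ time per stage. Together with Lemma~\ref{lm:ratio}, this proves Theorem~\ref{th:main}. \qed

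\paragraph{Remark.} An application may need a single matching that is edited edge by edge. In that case, copy the reported matching, say of weight $\lambda$. Keep the copy for the next $\lfloor\eps\lambda/W\rfloor$ updates, removing deleted edges, and copy afresh at the following update. Meanwhile the copy loses weight at most $\eps\lambda$, and $\mu$ grows by at most $\eps\lambda$. So the ratio stays $(1+O(\eps))r$. The copy has at most $\lambda$ edges, and hence the amortized number of edits per update is $O(W/\eps)$.

\section{$(1+\eps)r$-approximate weighted matching in $(r/\eps)^{O(1/\eps)}\log^3 m$ worst-case update time}
\label{sec:weighted}

We now allow arbitrary positive weights. We assume that $\lfloor\log w_e\rfloor$ can be computed in constant time.

\begin{theorem}
\label{th:weighted}
Let $\eps\in(0,1]$. In a fully dynamic hypergraph of rank $r$ with positive edge weights, we can deterministically maintain a matching of weight at least $\mu(E_t)/((1+\eps)r)$ in $(r/\eps)^{O(1/\eps)}\log^3 m$ worst-case update time.
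\end{theorem}

\subsection{Overview of our approach.}

We assume that $k=1/\eps$ is an integer with $k\geq 16$, and maintain a matching of weight at least $(1-8\eps)\mu(E_t)/r$. The theorem then follows by rescaling $\eps$.

Let $B$ be the least power of two that is at least $r^2/\eps$. The {\em class} of an edge $e$ is $\lfloor\log_B w_e\rfloor$. For a {\em shift} $h\in\{0,\ldots,k-1\}$ and an integer $i$, the {\em group} $G_{h,i}$ consists of the current edges whose class lies strictly between $h+ik$ and $h+(i+1)k$. An edge is left out by exactly one shift, and belongs to one group of each other shift. After scaling, the weights in a group lie in $[1,W]$ with $W=B^{k-1}$. Different groups of the same shift are far apart:
\begin{equation}
\label{eq:separated}
w_{e'}\leq B^{-d}\,w_e\qquad\text{for all } e\in G_{h,i},\ e'\in G_{h,i-d},\ d\geq 1.
\end{equation}

We run Theorem~\ref{th:main} on every nonempty group, and resolve conflicts in favor of the heavier group. One update can replace the entire matching reported for a group, and we cannot afford to resolve all its conflicts at once. Section~\ref{sec:buffers} therefore introduces each matching gradually. Section~\ref{sec:combine} combines the groups.

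\subsection{Maintaining two buffers for a group.}
\label{sec:buffers}

Consider one group, with its weights scaled to $[1,W]$. In this subsection, time counts only the updates to this group, and $\mu_t$ is the value of $\mu$ for the group at time $t$. Let $P=\lceil 8rW/\eps\rceil$.

We keep two matchings, called {\em buffers}, of which one is {\em active}. A deleted edge is removed from both at once. All other changes are made in {\em rounds}. A round that begins at time $s$ does the following.
\begin{enumerate}
\item It copies the matching reported by Theorem~\ref{th:main} at time $s$ into the inactive buffer, which is empty. It handles one edge per step, and skips the edges that have since been deleted.
\item As soon as the copy is complete, it makes this buffer active.
\item It empties the other buffer, one edge per step.
\end{enumerate}
The copying uses a cursor in the list of matched edges. The cursor moves forward if its edge is removed, and the list is retained until the copy is complete.

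After each update, we begin a round if none is in progress. We then perform $P$ steps of the current round, or fewer if it ends. We regard an empty round as having taken place at time $0$.

\begin{lemma}
\label{lm:buffers}
An update causes at most $P+2$ changes to the buffers. At every time $t$, the active buffer has weight at least $(1-3\eps)\mu_t/r$.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose that the active buffer was filled by the round that began at time $s$. A matching in the group at time $s$ has at most $\mu_s$ edges, so this round has at most $2\mu_s$ steps. At most one later round has begun, say at time $s'\leq t$. If so, it has at most $2\mu_{s'}$ steps, and it is still copying.

We thus perform $P$ steps at each of the times $s,\ldots,t$, except possibly when the first of these rounds ends. Both $\mu_s$ and $\mu_{s'}$ are at most $\mu_t+W(t-s)$. Hence $(t-s)P\leq 4\mu_t+4W(t-s)$. Since $4W\leq P/2$, we get $t-s\leq 8\mu_t/P$, and so $W(t-s)\leq\eps\mu_t/r$. The active buffer therefore has weight at least
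$$\frac{\mu_s}{(1+\eps)r}-W(t-s)\ \geq\ \frac{(1-\eps)\mu_t}{r}-2W(t-s)\ \geq\ \frac{(1-3\eps)\mu_t}{r}.$$
\end{proof}

\subsection{Combining the groups.}
\label{sec:combine}

We return to the original weights. An edge in a buffer of $G_{h,i}$ is {\em blocked} if it meets an edge in either buffer of some $G_{h,i'}$ with $i'>i$. Let $N_h$ be the set of unblocked edges in the active buffers of shift $h$. Edges in one buffer are disjoint, and of two intersecting edges from different groups the lighter is blocked. So $N_h$ is a matching. We report the heaviest of $N_0,\ldots,N_{k-1}$.

\begin{lemma}
\label{lm:shift}
At every time $t$, some shift $h$ has $w(N_h)\geq(1-8\eps)\,\mu(E_t)/r$.
\end{lemma}

\begin{proof}
Let $Z_h=\sum_i\mu(G_{h,i})$. By Lemma~\ref{lm:buffers}, the active buffers of shift $h$ have total weight at least $(1-3\eps)Z_h/r$.

An edge $e$ in a buffer meets at most $r$ edges of the active buffer of each lighter group. By~(\ref{eq:separated}), these edges have total weight at most $r\,w_e\sum_{d\geq 1}B^{-d}\leq 2rw_e/B$. Every buffer is a matching in its group, so all the buffers of shift $h$ together have weight at most $2Z_h$. The blocked edges in the active buffers thus have weight at most $4rZ_h/B\leq 4\eps Z_h/r$. It follows that $w(N_h)\geq(1-7\eps)Z_h/r$.

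Now fix an optimal fractional matching in $E_t$. Some shift $h$ leaves out at most a $1/k$ fraction of its weight. Restricting the fractional matching to each group of this shift shows that $Z_h\geq(1-\eps)\mu(E_t)$.
\end{proof}

\begin{lemma}
\label{lm:combine}
The matchings $N_h$ can be maintained in $O(r\log m)$ time per edge added to or removed from a buffer, and in $O(1)$ time per change of an active buffer.
\end{lemma}

\begin{proof}
Treat an edge that lies in both buffers of its group as two edges. For each shift $h$ and node $v$, keep the buffered edges that contain $v$ in a balanced search tree, ordered by group. The tree has at most two edges per group, and we keep pointers to those of its heaviest group.

Each buffered edge counts its nodes at which a heavier group is present. It is unblocked exactly when this count is zero. Adding or removing an edge changes at most $r$ trees. In each tree it affects the counts of at most two other edges, namely those of the group that ceases to be, or becomes, the heaviest there.

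Each buffer keeps a list of its unblocked edges and their total weight. Each shift keeps $w(N_h)$, and a list of its active buffers that contain an unblocked edge. These records take $O(1)$ time to adjust when a count changes or a buffer becomes active. They allow us to list $N_h$ in $O(1)$ time per edge. The matched edge at $v$, if there is one, is among the at most two edges of the heaviest group at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weighted}]
Lemma~\ref{lm:shift} gives the approximation ratio. We keep the nonempty groups of each shift in a search tree. The structure for a group is created when the group receives an edge, and discarded when the group becomes empty.

An update affects $k-1$ groups. By Theorem~\ref{th:main} and Lemmas~\ref{lm:buffers} and~\ref{lm:combine}, each of them requires
$$O\big(rW^2\eps^{-3}\log^3(mrW/\eps)+Pr\log m\big)$$
time. Choosing the best shift takes $O(k)$ further time. Both $W$ and $P$ are $(r/\eps)^{O(1/\eps)}$, which gives the stated bound.
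\end{proof}

\end{document}
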